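\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}

\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dv}{div}

\title{Incompressibility of Hermitian quadrics\\ via secant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We deduce the incompressibility of anisotropic Hermitian quadrics of
dimension $2^r-1$ from Springer's theorem and the parity of the degree
of a Grassmannian.
\end{abstract}

A projective variety $X$ is {\em incompressible} if all rational maps
$X\dasharrow X$ are dominant. N.~Semenov and K.~Zainoulline
\cite[Thm.~(A)]{SZ08} proved that anisotropic Hermitian quadrics of
dimension $2^r-1$ have this property, as ordinary ones do.

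Two methods are known, for either kind of quadric. The first computes a
Chern number and applies Rost's degree formula. That formula is in turn
proved with Steenrod operations \cite{Me03}, with algebraic cobordism or,
most directly, by studying the exchange involution on the blow-up of the
diagonal in $X\times X$ (see \cite{Me00}, \cite{Ha14}). The second combines
D.~Hoffmann's bound for the first Witt index \cite{Ho95} with
N.~Karpenko's theorem on correspondences \cite[Thm.~6.4]{Ka00} or with the
theorem of Karpenko--Merkurjev \cite{KM03}.

In this note we give a proof which needs none of these results. A self-map
of a quadric acts on secant lines and preserves their discriminant, and one
relation between divisors then shows that it is dominant. The whole proof
is in \S1. In \S2, which is independent of \S1, secant lines are used to
prove the bound for the essential dimension \cite[Thm.~(B)]{SZ08} as well.
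In \S3 we explain what the first argument owes to M.~Rost. The motivic
decompositions of \cite{SZ08} are not treated here.

Varieties are assumed integral. Fix a field $F$ with
$\mathrm{char}\,F\neq2$, a quadratic field extension $L/F$ and a
non-degenerate Hermitian form $h$ on $W=L^n$, $n\ge2$. Write $q(v)=h(v,v)$.
As in \cite{Kr07} and \cite{SZ08} we consider
\begin{itemize}
\item the {\em Hermitian quadric} $V(h)$, of dimension $2n-3$, whose points
are the isotropic $L$-lines of $W$;
\item the quadric $V(q)$, of dimension $2n-2$, whose points are the
isotropic $F$-lines of $W$.
\end{itemize}

We call a complete $F$-scheme {\em even} if each of its closed points has
even degree. A complete scheme which maps to an even one is even. Apart from
intersections with Cartier divisors \cite[\S\S2.3--2.5]{Fu98}, our tool is
the classical theorem of Springer (see \cite[Thm.~VII.2.7]{La05}):

\begin{quote}
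An anisotropic quadratic form stays anisotropic over every field extension
of odd degree.
\end{quote}

\paragraph{1. Incompressibility}
Let $G\subset\pl(\Lambda^2F^{d+2})$ be the Grassmannian of planes in
$F^{d+2}$. It is a rational variety of dimension $2d$, and its degree is the
Catalan number $\frac{1}{2d+1}\binom{2d+1}{d}$
(see \cite[Ex.~14.7.11]{Fu98}). If $d+1$ is a power of $2$, then
$(1+t)^{2d+1}=(1+t^{2d+2})/(1+t)=\sum_{i=0}^{2d+1}t^i$ in $\mathbb{F}_2[t]$.
Thus
\begin{equation}\label{odd}
\deg G\text{ is odd for }d=2^r-1.
\end{equation}

\begin{thm}[A]
An anisotropic Hermitian quadric $V(h)$ of dimension $d=2^r-1$, $r>0$,
is incompressible.
\end{thm}

\begin{proof}
{\em Step 1: passing to a quadric.}
Let $Q$ be the projective quadric given by $q$ on the $F$-hyperplane
$W'=L^{n-1}\oplus F$ of $W$. It is anisotropic of dimension $d$. Both $Q$
and $V(h)$ contain the affine $F$-variety
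$$
U=\{z\in L^{n-1}\mid q(z,1)=0\}
$$
as a dense open subset, so they are birational (cf.\ \cite[\S2]{Ma09}).

Let $Y$ be the closure of the image of a rational self-map of $V(h)$. The
generic point of $Y$ gives a totally isotropic plane of $q$ over $F(Y)$.
This plane meets the hyperplane $W'_{F(Y)}$ non-trivially, so there is a
rational map $Y\dasharrow Q$. The composite
$Q\dasharrow V(h)\dasharrow Y\dasharrow Q$ can be dominant only if
$Y=V(h)$. It is therefore enough to show that every rational map
$f\colon Q\dasharrow Q$ is dominant.

\smallskip
{\em Step 2: $f$ preserves the discriminant of a secant line.}
Let $G$ be the Grassmannian of planes in $W'$. Let $b$ be the symmetric
bilinear form with $b(v,v)=q(v)$, and let $\Delta$ be the quadratic form on
$\Lambda^2W'$ associated with $-\Lambda^2b$, so that
$$
\Delta(u\wedge v)=b(u,v)^2-q(u)q(v).
$$
Over any extension of $F$, the plane $\langle u,v\rangle$ is isotropic if
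and only if $\Delta(u\wedge v)$ is a square, possibly zero. By Springer's
theorem the divisor $D=\{\Delta=0\}$ on $G$ is even.

The field $E=F(G)$ is purely transcendental over $F$, so $q_E$ is
anisotropic. Let $p\in\Lambda^2W'_E$ represent the generic plane. This plane
cuts $Q$ in two conjugate points $x,\bar x$ over the quadratic extension
$E'=E(\sqrt{\Delta(p)})$. Since they span it, the field $F(x,\bar x)$
contains $E$ and has transcendence degree $2d$. Hence $x$ and $\bar x$ both
lie over the generic point of $Q$, and $f$ is defined at them.

The points $f(x)$, $f(\bar x)$ are conjugate, and they are distinct because
$Q(E)=\emptyset$. So they span a plane defined over $E$. Represent it by
$p'\in\Lambda^2W'_E$. This plane is anisotropic over $E$ and isotropic over
$E'$, whence $\Delta(p')\in\Delta(p)E^{\times2}$. After rescaling $p'$,
\begin{equation}\label{disc}
\Delta(p')=\Delta(p)\neq0.
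\end{equation}
The point $[p']\in G(E)$ is a rational map $g\colon G\dasharrow G$. If $f$
is not dominant, then $F(f(x),f(\bar x))$ has transcendence degree less than
$2d$, and $g$ is not dominant either. It remains to see that $g$ is
dominant.

\smallskip
{\em Step 3: parity.}
Let $\Gamma\subset G\times G$ be the closure of the graph of $g$, with
projections $\pi_1,\pi_2$. Choose a Pl\"ucker coordinate $\ell$ with
$\ell(p')\ne0$, and put $c=\ell(p)/\ell(p')\in E^\times=F(\Gamma)^\times$.
Let $H_i$ and $D_i$ be the pull-backs by $\pi_i$ of the Cartier divisors
$\{\ell=0\}$ and $D$. By \eqref{disc} we have
$\pi_2^*(\Delta/\ell^2)=c^2\,\pi_1^*(\Delta/\ell^2)$. Taking divisors gives
$$
2\,(H_1-H_2-\dv c)=D_1-D_2.
$$
The group of Weil divisors on $\Gamma$ is free, so the Weil divisor $B$
associated with $H_1-H_2-\dv c$ is supported on $D_1\cup D_2$. Each $D_i$
maps to $D$, so this support is even. Consequently the integer
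$$
H_1^{2d}-H_2^{2d}=\sum_{i=0}^{2d-1}H_1^i\,H_2^{2d-1-i}\cdot B
$$
is even, being the degree of a zero-cycle on the support of $B$. As $\pi_1$
is birational, $H_1^{2d}=\deg G$, which is odd by \eqref{odd}. Thus
$H_2^{2d}\neq0$. By the projection formula $\pi_2$ is surjective, that is,
$g$ is dominant.
\end{proof}

\paragraph{2. Essential dimension}
Now let $n\geq 2$ be arbitrary. For anisotropic $h$ let $i(q)$ be the Witt
index of $q$ over $F(V(q))$, and put as in \cite{SZ08}
$$
\dim_{es}(h)=\dim V(h)-i(q)+2=2n-1-i(q).
$$
We write $X\rightsquigarrow Y$ if $Y_{F(X)}$ has a closed point of odd
degree.

We shall use {\em specialization}: if the generic fibre of a proper morphism
to a smooth variety has a closed point of odd degree, then so does every
fibre. Indeed, a regular system of parameters reduces this to a discrete
valuation ring, over which the closure of the point is finite and flat. In
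particular, an even variety stays even over purely transcendental
extensions. Since $V(h)$ is rational when $h$ is isotropic, the hypotheses
of the next theorem force $h$ to be anisotropic.

\begin{thm}[B]
If $Y$ is an even variety and $V(h)\rightsquigarrow Y$, then
$\dim Y\ge\dim_{es}(h)$. In the case of equality $V(h)$ has an
$F(Y)$-point.
\end{thm}

In \cite{SZ08} this is derived from \cite[Thm.~3.1]{KM03}. The direct proof
below takes its generic subforms and its induction from \cite{KM03}, as
presented in \cite[\S\S4--5]{To08}. It avoids two results used there:
Karpenko's theorem on correspondences, and the Swan--Karpenko computation
of $\CH_0$ of a quadric. Of the latter only the case of a point of degree
two survives, in Step~1 (cf.\ the proof of \cite[Lemma~4.1]{To08}).

\begin{proof}
{\em Step 1. Let $X\subset\pl^{j+1}$ be an anisotropic quadric, and $Y$ an
even variety of dimension $j$ with $X\rightsquigarrow Y$. If
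$X\rightsquigarrow Y'$ holds for no even $Y'$ of dimension less than $j$,
then $X$ is isotropic over $F(Y)$.}

Take a point of $Y$ over an extension $K/F(X)$ of odd degree. By the last
hypothesis it lies over the generic point of $Y$, so $K$ is a finite
extension of $F(Y)$. By Springer's theorem it suffices to show that
$[K:F(Y)]$ is odd. Suppose it is even, and let $M$ be a normal closure of
$K/F(Y)$. Inseparable degrees being odd, a Sylow $2$-subgroup $S_1$ of
$\Aut(M/K)$ has index $2$ in some subgroup $S_0$ of $\Aut(M/F(Y))$. The
field $K_1=M^{S_1}$ has odd degree over $F(X)$ and degree $2$ over
$K_0=M^{S_0}$. Hence the generic point $x\in X(K_1)$ is not defined over
$K_0$, and together with its conjugate it spans a line over $K_0$.

This gives a $K_0$-point of the product of $Y$ with the Grassmannian of
lines. Let $Y_0$ be the normalization in $K_0$ of the closure of its image,
$T\to Y_0$ the tautological $\pl^1$-bundle and $\rho\colon T\to\pl^{j+1}$
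the natural map. The varieties $Y_0$ and $T$ are even, so
$\deg\rho=c_1(\rho^*\mathcal O(1))^{j+1}$ is even.

Let $Z\subset T$ be the closure of $x$. The intersection class
$\rho^*X\cdot[T]\in\CH_j(\rho^{-1}X)$ is represented by $Z$ plus a
combination of $\pl^1$-bundles over prime divisors $Y'\subset Y_0$. This is
clear if the generic line does not lie in $X$. If it does, the class is
$c_1(\rho^*\mathcal O(2))\cap[T]$, and the assertion holds because $x$ has
degree $2$ on that line. Now push forward to $\CH_j(X)=\zz$. The divisor $Z$
gives the odd number $[K_1:F(X)]$. Every other term gives an even number, as
otherwise $X\rightsquigarrow Y'$. But the total is $\deg\rho$ by the
projection formula, a contradiction.

\smallskip
Put $i=i(q)$ and $e=\dim_{es}(h)$. Let $F'$ be the function field of the
variety of complete flags $W_1\subset\dots\subset W_{2n}$ of $F$-subspaces
of $W$. It is purely transcendental over $F$. Let $X_j$ be the
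$j$-dimensional quadric over $F'$ given by $q$ on the generic $W_{j+2}$.

\smallskip
{\em Step 2. For $1\le j\le e$ the quadric $X_{j-1}$ is anisotropic over
$F'(X_j)$.}

The field $F'(X_j)$ is the function field of the smooth variety of flags
with a marked isotropic line in $W_{j+2}$. By specialization and Springer's
theorem it suffices to find one such flag, over some field, with $W_{j+1}$
anisotropic. Over $F(V(q))$ the form $q$ is a sum of $i$ hyperbolic planes
and an anisotropic form $q_0$. After adjoining variables $t_1,\dots,t_i$ it
contains the anisotropic form $q_0\perp\langle t_1,\dots,t_i\rangle$ of
dimension $e+1$. Choose $W_{j+1}$ inside this subform, and add any isotropic
line to get $W_{j+2}$.

\smallskip
{\em Step 3. If $0\le j\le e$ and $X_j\rightsquigarrow Y$ for an even
$F'$-variety $Y$, then $\dim Y\ge j$.}

We use induction on $j$, the case $j=0$ being trivial. Suppose that
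$\dim Y<j$. Passing to a closed subvariety, we may assume that $F'(Y)$
embeds in an odd degree extension of $F'(X_j)$. Specialization gives
$X_{j-1}\rightsquigarrow Y$. By induction $\dim Y=j-1$ and Step~1 applies
over $F'$. So $X_{j-1}$ is isotropic over $F'(Y)$, and hence over $F'(X_j)$
by Springer's theorem. This contradicts Step~2.

\smallskip
Finally, let $Y$ be as in the theorem. The map $v\mapsto Lv$ embeds
$F(V(h))$ in $F(V(q))$, so $V(q)\rightsquigarrow Y$. By specialization
$X_e\rightsquigarrow Y_{F'}$, and Step~3 gives $\dim Y\ge e$. If
$\dim Y=e$, then Steps~1 and~3 show that $q$ is isotropic over $F'(Y)$, and
hence over $F(Y)$. If $L\otimes F(Y)$ is a field, an isotropic vector spans
a point of $V(h)$. Otherwise $L$ embeds in $F(Y)$, and $V(h)$ has a point
already over $L$, where it is a split flag variety.
\end{proof}

\paragraph{3. Relation with the degree formula}
The idea of letting $f$ act on pairs of points, and of computing a
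self-intersection number modulo cycles supported over the diagonal, is due
to Rost (see \cite{Me00}, \cite{Ha14}). The simplification in \S1 comes from
taking $G$ as the birational model of the symmetric square of $Q$. On this
model the double cover is $\sqrt\Delta$, and the role of Rost's invariant is
played by $\deg G$. So there is no quotient to construct and no Chern number
to identify, and the functoriality of the invariant comes down to
\eqref{disc}. For the real anisotropic quadric, a related topological
parity computation on a Grassmannian of planes appears in \cite{Wo26}.

Steps 2 and 3 of the proof of (A) apply to any anisotropic quadratic form of
dimension $2^r+1$. They thus reprove the incompressibility of its quadric,
and with it Hoffmann's result \cite{Ho95} that its first Witt index is $1$:
a larger index would give a rational map from the quadric to a hyperplane
section.

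\end{document}
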